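\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}

\title[Profinite algebras with torsionless cyclic modules]{A short proof that a profinite algebra with torsionless cyclic modules is quasi-Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haim, Iovanov and Torrecillas proved that a profinite algebra whose cyclic left modules are torsionless is finite dimensional and quasi-Frobenius. We give a short proof that uses only linear algebra and the description of the indecomposable projective and injective modules over a finite dimensional algebra. The finite dimensional case, which the original proof quotes, is proved along the way. We also give direct proofs of the two other principal results of their paper.
\end{abstract}

\maketitle

\section{Introduction}

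Algebras are associative and unital over an arbitrary field $k$, and $V^*=\operatorname{Hom}_k(V,k)$. An algebra is \emph{profinite} if it is an inverse limit of finite dimensional algebras, or equivalently the dual of a coalgebra. An $A$-module is \emph{torsionless} if it embeds in a product of copies of $A$. A ring is \emph{quasi-Frobenius} (QF) if it is left artinian and left self-injective; this notion is left-right symmetric.

Our subject is the main theorem of Haim, Iovanov and Torrecillas.

\begin{theorem}[{\cite[Theorem 3.5 and Corollary 3.6]{HIT}}]\label{A}
If every cyclic left module over a profinite algebra $A$ is torsionless, then $A$ is finite dimensional and QF.
\end{theorem}

The right-handed version follows by passing to $A^{\mathrm{op}}$. The hypothesis holds if $A$ is QF, left pseudo-Frobenius or a left cogenerator. It also holds if all finitely generated (or all cyclic) left modules embed in free modules. So Theorem~\ref{A} contains Faith's FGF conjecture for profinite algebras and gives the list of equivalences in \cite[Theorem 4.5]{HIT}.

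\subsection*{The previous proof}
The simplest proof of Theorem~\ref{A} that I know in the literature is the original one; see \cite{pre} for a precursor. It has four stages.
\begin{enumerate}
\item All left ideals of $A=C^*$ are closed, so $A$ is left noetherian.
\item By lattice duality $C$ is an artinian comodule, so the terms of its coradical filtration are finite dimensional.
\item The duals of these terms embed in free modules. Comparing Loewy lengths shows that the filtration stops.
\item A finite dimensional algebra satisfying the hypothesis is QF. This is quoted from \cite[Corollary 7.2]{FH} and rests on work of Nakayama; see \cite{N,NI}.
\end{enumerate}

\subsection*{What is new}
The statements in this note are known; the contribution is the proofs. In Theorem~\ref{A} there are two simplifications.
\begin{itemize}
\item Stages (2) and (3) disappear. We find one open ideal that contains no nonzero finite dimensional left ideal, and the hypothesis forces it to be zero. No comodules, filtrations, Loewy lengths or radicals occur.
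\item The citation in stage (4) is replaced by a short argument. A largest cyclic submodule of an indecomposable injective module is projective, and one dimension count shows that it is the whole module.
\end{itemize}
We keep from \cite{HIT} the observation that annihilators are closed, and we reprove it. In place of the noetherian property we need only exclude infinite direct sums, which we do by the classical argument for linearly compact modules (see \cite{Z} for that theory). Studying torsionless submodules of injective modules is also a classical idea: Rutter \cite{R} used it under the stronger hypothesis that all finitely generated modules are torsionless. The final dimension count is in the spirit of \cite{N}.

Sections 2 and 3 contain the complete proof of Theorem~\ref{A}. Sections 4 and 5, which are not needed for it, treat the other two principal results of \cite{HIT}.

\section{Two facts of linear algebra}

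Write $A=\varprojlim A_\lambda$, over a directed set, with each $A_\lambda$ finite dimensional. An \emph{open ideal} is a two-sided ideal containing the kernel of some projection $A\to A_\lambda$. Open ideals have finite codimension, finite intersections of them are open, and the intersection of all of them is $0$.

Put $C=\varinjlim A_\lambda^*$. Then $A=C^*$, and $C$ is the space of linear forms on $A$ that vanish on some open ideal. Call a subspace of $A$ \emph{closed} if it is the common zero set of a subset of $C$. Open ideals are closed. So is every left annihilator
\[
\ell(Y)=\{a\in A: aY=0\},\qquad Y\subseteq A,
\]
since it is the common zero set of the forms $a\mapsto c(ay)$ with $c\in C$ and $y\in Y$. These forms lie in $C$ because open ideals are two-sided.

\begin{lemma}\label{lin}
\textup{(a)} For every finite dimensional subspace $V\subseteq A$ there is an open ideal $I$ with $I\cap V=0$.

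\textup{(b)} A descending chain $s_1+L_1\supseteq s_2+L_2\supseteq\cdots$ of cosets of closed subspaces of $A$ has a common point.
\end{lemma}

\begin{proof}
(a) Choose $I$ with $\dim(I\cap V)$ least. Then $I\cap V$ lies in every open ideal, so it is $0$.

(b) The subspaces $X_n=\{c\in C:c(L_n)=0\}$ ascend, and $s_n,s_{n+1}\in C^*$ agree on $X_n$. So the $s_n$ define a linear form on $\bigcup X_n$. Extend it to $a\in C^*=A$. Then $a-s_n$ vanishes on $X_n$, so it lies in the closed subspace $L_n$.
\end{proof}

\section{Proof of Theorem \ref{A}}

For a left ideal $L$, the homomorphisms $A/L\to A$ are the maps $a+L\mapsto ay$ with $Ly=0$. So the hypothesis says that every left ideal has the form $\ell(Y)$. In particular, every left ideal is closed.

\medskip
\noindent\textbf{Step 1. $A$ contains no infinite direct sum of nonzero left ideals.}
Suppose that $N_1\oplus N_2\oplus\cdots$ is one, and choose $0\ne x_i\in N_i$. By Lemma~\ref{lin}(b), the cosets
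\[
x_1+\dots+x_n+\bigoplus_{i>n}N_i\qquad(n\ge1)
\]
have a common point. This point lies in $\bigoplus N_i$ and has $n$th component $x_n\neq0$ for every $n$, which is impossible.

\medskip
\noindent\textbf{Step 2. $A$ is finite dimensional.}
Form a direct sum of nonzero finite dimensional left ideals, adding summands for as long as possible. By Step 1 the process stops. The result is a finite dimensional left ideal $V$ that meets every nonzero finite dimensional left ideal nontrivially. By Lemma~\ref{lin}(a), there is an open ideal $I$ with $I\cap V=0$.

Let $K$ be any open ideal, and write $K=\ell(Y)$. For $y\in Y$, the left ideal $Iy$ is finite dimensional, because $Ay$ is a quotient of $A/K$. It lies in $I$, so $Iy\cap V=0$, and therefore $Iy=0$. Thus $I\subseteq\ell(Y)=K$. As $K$ was arbitrary, $I=0$, and $A=A/I$ is finite dimensional.

\medskip
\noindent\textbf{Step 3. $A$ is left self-injective.}
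Choose orthogonal idempotents $e_1,\dots,e_n$ such that $Ae_1,\dots,Ae_n$ represent the indecomposable projective left modules without repetition. Put $e=e_1+\dots+e_n$. As for any finite dimensional algebra, $AeA=A$, and the left modules $E_i=(e_iA)^*$ are injective with pairwise nonisomorphic simple socles $S_i$.

Let $M_i$ be a cyclic submodule of $E_i$ of largest dimension. It contains $S_i$ and is torsionless, so some homomorphism $u\colon M_i\to A$ is nonzero on $S_i$. Then $u$ is injective. Since $E_i$ is injective, there is $v\colon A\to E_i$ such that $vu$ is the inclusion of $M_i$. The module $v(A)$ is cyclic and contains $M_i$, so $v(A)=M_i$ by maximality. Hence $u$ splits and $M_i$ is projective.

Since $M_i$ has socle $S_i$, the projective modules $M_1,\dots,M_n$ are indecomposable and pairwise nonisomorphic. They are therefore $Ae_1,\dots,Ae_n$ in some order. So
\[
Ae\cong M:=\bigoplus_i M_i\ \subseteq\ E:=\bigoplus_i E_i\cong(eA)^*.
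\]
Both $eM\cong eAe$ and $eE\cong(eAe)^*$ have dimension $\dim eAe$. Hence $eM=eE$, and
\[
E=AeE=AeM=M.
\]
Thus every $Ae_i$ is injective, and so is ${}_AA$. This proves Theorem~\ref{A}. \qed

\section{Semiartinian self-injective algebras}

A ring is \emph{left semiartinian} if every nonzero left module has a simple submodule. Semiprimary rings have this property, so the next theorem contains Faith's conjecture on semiprimary self-injective rings in the profinite case.

\begin{theorem}\label{B}
A left self-injective profinite algebra that is left or right semiartinian is finite dimensional, and hence QF.
\end{theorem}

The left semiartinian case is \cite[Theorem 5.2]{HIT}, proved there by a duality argument with injective comodules. The right semiartinian case follows from it by Iovanov's theorem \cite{I1} that a semiartinian profinite algebra has nilpotent radical. For semiprimary algebras there is also a cardinality argument \cite{I2}. We use none of these results.

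\begin{lemma}\label{ess}
Let $A$ be profinite and let $E$ be a left ideal with a simple essential submodule $S$. Then $E$ is finite dimensional and is killed by an open ideal.
\end{lemma}

\begin{proof}
Some open ideal $I$ does not contain $S$. Then $I\cap S=0$, so $I\cap E=0$. Hence $E$ embeds in $A/I$.
\end{proof}

We recall the standard description of the radical. Let $J$ be the intersection of the maximal ideals $\mathfrak m$ of $A$ that are open. By the Chinese remainder theorem, the subspaces $(A/\mathfrak m)^*$ of $C$ are independent. Since $A=C^*$, this gives
\[
A/J\cong\prod_{\mathfrak m}A/\mathfrak m .
\]
For each open ideal $I$, the image of $J$ lies in the radical of $A/I$, so $I$ contains a power of $J$. Thus for $a\in J$ the element $1-a$ is invertible in every $A_\lambda$, and hence in $A$. It follows that $J$ is the Jacobson radical of $A$.

\begin{proof}[Proof of Theorem \ref{B}]
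\emph{The ideal $J$ is open} (compare \cite[Proposition 5.1]{HIT}). Otherwise there are infinitely many $\mathfrak m$, and $B=\prod(A/\mathfrak m)\big/\bigoplus(A/\mathfrak m)$ is a nonzero quotient ring of $A$. Given $0\ne x\in B$, split the support of a representative into two infinite sets. This gives a central idempotent $z\in B$ with $zx\ne0\ne(1-z)x$. So neither $Bx$ nor $xB$ is simple, and $A$ is semiartinian on neither side.

\smallskip
\emph{The left semiartinian case.} Let $S_1,\dots,S_r$ be independent minimal left ideals. As ${}_AA$ is injective, the direct sum of their injective hulls is a direct summand of ${}_AA$. Each hull is cyclic, and so is nonzero modulo $J$ by Nakayama's lemma. Hence $r\le\dim A/J$. Minimal left ideals are finite dimensional by Lemma~\ref{ess}, so the left socle is finite dimensional. By Lemma~\ref{lin}(a), some open ideal $I$ meets it trivially. Then ${}_AI$ has no simple submodule, so $I=0$.

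\smallskip
\emph{The right semiartinian case.} It suffices to show that $J$ is nilpotent, since then $A$ is semiprimary and the previous case applies. Suppose that it is not. Then no open ideal is nilpotent, as each contains a power of $J$. Following the proof of Baire's category theorem, we construct open ideals $J=I_0\supseteq I_1\supseteq\cdots$ and elements $b_{n,1},\dots,b_{n,n}\in J$, for $n\ge1$, such that
\[
b_{n,1}\cdots b_{n,n}\notin I_n,\qquad b_{n,i}\in b_{n-1,i}+I_{n-1}\quad(1\le i\le n),
\]
where $b_{n-1,n}=0$. At stage $n$, the $n$-fold multiplication map cannot vanish identically on the cartesian product of the cosets $b_{n-1,i}+I_{n-1}$. If it did, taking differences in each variable in turn would give $I_{n-1}^{\,n}=0$. So we can choose the $b_{n,i}$ with nonzero product, and then an open ideal $I_n\subseteq I_{n-1}$ that does not contain this product.

By Lemma~\ref{lin}(b) there are elements $a_i\in\bigcap_{n\ge i}(b_{n,i}+I_n)\subseteq J$. For every $n$ we have $a_1\cdots a_n\notin I_n$, so $a_1\cdots a_n\ne0$.

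We finish with an argument of Bass \cite{B}. The transfinite socle series of $A_A$ exhausts $A$. Let $h(x)$ be the first ordinal at which $x$ enters this series. Since $J$ kills semisimple modules, $h(xa)<h(x)$ whenever $x\ne0$ and $a\in J$. So the ordinals $h(a_1\cdots a_n)$ decrease strictly for ever, a contradiction.
\end{proof}

\section{The rational analogue of pseudo-Frobenius rings}

Now fix a coalgebra $C$ and put $A=C^*$. The space $C$ is an $A$-bimodule by $(acb)(x)=c(bxa)$. A module is \emph{rational} if each of its elements is killed by an open ideal. Rational left modules are the same as right $C$-comodules. We use the following standard facts and their mirror images; see \cite[Chapters 2 and 3]{DNR}.

\begin{itemize}
\item The injective objects among rational left modules, of which $C$ is one, are exactly the direct sums of injective hulls of simple objects. These hulls are, up to isomorphism, the modules $Ce$ with $e$ a primitive idempotent of $A$.
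\item For such $e$ we have $(Ce)^*\cong eA$. Moreover $Je$ is the unique maximal submodule of $Ae$, and the socle of $Ce$ is isomorphic to $Ae/Je$.
\item $C$ is projective as a left $A$-module if and only if it is projective among rational left modules. In this case $C$ is called \emph{left quasi-co-Frobenius}.
\end{itemize}

\begin{theorem}[{\cite[Theorem 4.4]{HIT}}]
The following are equivalent.
\begin{enumerate}
\item[(i)] $A$ is left self-injective and every simple rational left module embeds in $A$.
\item[(ii)] $C$ is left and right quasi-co-Frobenius.
\item[(iii)] The right-handed version of \textup{(i)} holds.
\item[(iv)] On each side, the category of rational modules has enough projectives and enough injectives, and these two classes coincide.
\end{enumerate}
\end{theorem}

The proof of (i)$\Rightarrow$(ii) in \cite{HIT} computes the rational part of a product and then applies a symmetry theorem from \cite{I3}. Both can be avoided.

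\begin{proof}
(i)$\Rightarrow$(ii). Let $e$ be a primitive idempotent and let $S$ be the socle of $Ce$. The injective hull of $S$ among all left modules is a summand $Af$ of $A$, with $f$ primitive. By Lemma~\ref{ess} it is finite dimensional and rational. So it is also the hull of $S$ among rational modules, that is, $Ce\cong Af$. Hence ${}_AC$ is projective, and $eA\cong(Ce)^*$ is finite dimensional.

The module $Ae$ embeds in the product of the rational modules $A/I$, with $I$ open. It therefore embeds in a product $Q=\prod_\alpha Af_\alpha$ of the hulls just found. Let $q=(q_\alpha)$ be the image of $e$, so that $q_\alpha\in eAf_\alpha$. As $Ae$ is injective, some homomorphism $\rho\colon Q\to Ae$ has $\rho(q)=e$.

Suppose that all $q_\alpha$ lie in $J$. Take a finite basis $b_1,\dots,b_m$ of $eJ$ and write $q_\alpha=\sum_t\mu_{t\alpha}b_t$ with $\mu_{t\alpha}\in k$. Since $q_\alpha=q_\alpha f_\alpha$, we get
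\[
q=\sum_{t=1}^m b_t\,(\mu_{t\alpha}f_\alpha)_\alpha\in JQ .
\]
Then $e=\rho(q)\in J$, which is impossible.

So some $q_\alpha$ lies outside $Jf_\alpha$, and the corresponding map $Ae\to Af_\alpha$ is onto. It splits and $Ae$ is indecomposable, so it is an isomorphism. Thus $(eC)^*\cong Ae$ is isomorphic to a finite dimensional module $Ce'$, with $e'$ primitive. Dualizing gives $eC\cong e'A$. Hence $C_A$ is projective.

(ii)$\Rightarrow$(i). Since $C_A$ is projective, its dual ${}_AA$ is injective. A simple rational left module embeds in the projective module ${}_AC$, and hence in $A$.

By symmetry, (ii)$\Leftrightarrow$(iii). Also (iv)$\Rightarrow$(ii), because $C$ is an injective object on each side.

Finally, assume (i)--(iii). There are always enough injectives. We showed that every $Ce$ is projective, so all injective objects are projective. We also showed that every $Ae$, with $e$ primitive, is rational and injective. Each simple rational module is a quotient of one of these projective modules. By induction on length they generate all finite dimensional rational modules, and hence all rational modules. So there are enough projectives. Each projective object is a summand of a direct sum of modules $Ae$, and is therefore an injective object. The same holds on the right, which proves (iv).
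\end{proof}

\end{document}
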